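\documentclass[preprint,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{``It takes two''\\ {\small An invariant minimal distance and minimal four-volume with standard commutators and dispersion relation}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bishop, Contreras and Singleton obtained a minimal length in $1+1$ dimensions, with the usual commutator and photon dispersion relation, by capping the momentum. Such a cap selects a frame. We work in $3+1$ dimensions and cap only the invariant mass of a positive-energy event, at a value $M$. The commutators, the dispersion relation and Poincar\'e symmetry are then exactly standard. Invariant cutoffs are known to leave an infinite density of degrees of freedom. We prove that this cutoff nevertheless limits the separation of \emph{two} events, in every state. Their rest-frame distance $r$, a Lorentz scalar, obeys $\langle r^2\rangle>\ell^2$ and ${\rm Prob}(r<R)\le R^2/\ell^2$ with $\ell=\pi\hbar/M$. Their separation four-vector lies in a region of four-volume $V$, of any shape, with probability less than $V/V_0$, where $V_0=32\pi^3\hbar^4/M^4$. All these constants are optimal. We also find the optimal volume bound for every mass distribution, determine which invariant positive-energy cutoffs give a minimal volume, and show that none does in more than three space dimensions.
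\end{abstract}

\maketitle

\noindent{\large\bf Quantum gravity and an invariant resolution limit}\\

A finer measurement needs a more energetic probe, and enough energy in a small region collapses. This is the usual reason for expecting a limit to resolution near the Planck length \cite{garay}. It is often modeled by deforming the position-momentum commutator \cite{KMM}. The argument does not, however, call for a bound on momentum. A particle does not become a black hole when viewed from a fast enough frame, and what matters in a collision is the invariant mass. We use this observation only as motivation for the cutoff studied below.\footnote{We set $\hbar=c=1$ and use the signature $(+,-,-,-)$.}

Bishop, Contreras and Singleton \cite{BCS} pointed out that the commutator need not be deformed. In one space dimension they replaced $p$ and $E$ by functions bounded by $p_M$, chose the canonically conjugate position and time, and found $\Delta X\ge 1/(2p_M)$ with no photon dispersion. The optimal bound for such a band is $\pi/(2p_M)$ \cite{BPW}.

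Two difficulties remain. The first is that boosts do not preserve a bounded range of energies and momenta, so the cutoff of \cite{BCS} has a preferred frame. The extensions to three space dimensions in \cite{B3D,BHMS} also lose the canonical commutator beyond leading order. The covariant algebra of \cite{QT} deforms the commutator from the outset, and its length bound depends on the energy of the state.

The second difficulty appears when one insists on an invariant cutoff. The covariant bandlimit $|P^2|<M^2$ of Kempf and collaborators \cite{kempf,KCM} is such a cutoff, and Pye \cite{pye1} derived it from modified operators with commuting coordinates. Each fixed frequency then has a finite spatial bandwidth. But the allowed region of momentum space has infinite volume, so the density of degrees of freedom in spacetime is infinite \cite{KCM,pye1,pye2}. There is no smallest spacetime cell.

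In this essay we obtain an invariant minimal distance and a smallest cell by requiring positive energy and by examining the separation of two events rather than the location of one. Events are described as in the work of Toller \cite{toller1}, who also derived variance bounds for a single event in terms of its mass and angular momentum \cite{toller2}. Our results are \eqref{main1}, \eqref{main2} and \eqref{main3} below. They hold in every state, their constants are optimal, and to our knowledge they are new.\\

\noindent{\large\bf Capped mass, standard commutators}\\

Lower case letters denote standard operators and capitals denote modified ones. Let $p$ be future timelike and put $m=\sqrt{p^2}$. We apply the function used in \cite{BCS} to the mass,
\begin{equation}\label{P}
P^\alpha=\frac{f(m)}{m}\,p^\alpha ,\qquad f(m)=\frac{2M}{\pi}\arctan\left(\frac{\pi m}{2M}\right).
\end{equation}
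This momentum also appears in \cite{BHMS}. The map $p\mapsto P$ commutes with Lorentz transformations and is a diffeomorphism of the open future cone onto
$$
\Omega=\{P:\ P^0>0,\ 0<P^2<M^2\}.
$$
With the projector $\Pi_\alpha{}^\beta=p_\alpha p^\beta/m^2$, its Jacobian matrix is $(f/m)(1-\Pi)+f'\,\Pi$. Following the method of \cite{pye1}, we invert this matrix and define
\begin{equation}\label{X}
X_\alpha=-i\left[\frac{m}{f(m)}\left(\delta_\alpha^\beta-\Pi_\alpha{}^\beta\right)+\left(1+\frac{\pi^2m^2}{4M^2}\right)\Pi_\alpha{}^\beta\right]\frac{\partial}{\partial p^\beta}=-i\frac{\partial}{\partial P^\alpha}.
\end{equation}
The directions along and across $p$ need different factors, whereas \cite{BHMS} uses a single one. On smooth functions of compact support in $\Omega$, with the measure $d^4P$, these operators are symmetric and satisfy
$$
[X^\alpha,P^\beta]=-i\eta^{\alpha\beta},\qquad [X^\alpha,X^\beta]=[P^\alpha,P^\beta]=0 .
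$$
The Poincar\'e group acts unitarily on $L^2(\Omega)$ by $\Psi(P)\mapsto e^{iP\cdot a}\Psi(\Lambda^{-1}P)$. Writing $P=({\cal E},{\bf P})$ and ${\cal M}=f(m)$, we have ${\cal E}^2-{\bf P}^2={\cal M}^2$ for all masses.

A wave function $\Psi\in L^2(\Omega)$ describes an event. The probability density of its coordinates is $|\psi(x)|^2$, where $\psi(x)=(2\pi)^{-2}\int\Psi(P)e^{-iP\cdot x}d^4P$. A counterpart of the bound of \cite{BCS} follows at once. A line parallel to a spatial axis meets $\Omega$ in at most two intervals, each of length at most $2M$. On an interval of length $L$, a function vanishing at the ends obeys Wirtinger's inequality $\int|u'|^2\ge(\pi/L)^2\int|u|^2$. Using it on each line, as in \cite{BPW}, after translating the mean position to zero, gives $\Delta X\ge\pi/(2M)$ along every axis of every inertial frame.

This still refers to an axis and a frame. For a statement that refers to neither we need two events, and we treat them in some generality. Up to a null set, every measurable Lorentz invariant subset of the future cone has the form
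$$
\Omega_S=\{P:\ P^0>0,\ P^2\in S\},\qquad S\subset(0,\infty),
$$
since the Lorentz group is transitive on each mass shell. We write $|S|$ for the Lebesgue measure of $S$ and assume $|S|>0$. The model \eqref{P} has $S=(0,M^2)$ and $|S|=M^2$.

A \emph{state} of two events will mean any normalized function $\Psi(P_1,P_2)$ that vanishes outside $\Omega_S\times\Omega_S$ and takes values in a separable Hilbert space, whose norm we denote by $|\cdot|$. This allows for spin, entanglement and, by purification, mixed states. It also covers other choices of position measurement. By the covariant dilation theorem \cite{holevo,cattaneo}, any normalized positive-operator measure on $\mathbb R^8$ that is covariant under translations of each event becomes the Fourier measurement above after an isometric embedding into such vector-valued functions. The embedding commutes with translations and so preserves the momentum distribution.\\

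\noindent{\large\bf Two events, minimal distance}\\

Introduce the total momentum, relative momentum and separation,
$$
Q=P_1+P_2,\qquad q=\tfrac12(P_1-P_2),\qquad \xi=x_1-x_2 ,
$$
and put $s=Q^2$. The change from $(P_1,P_2)$ to $(Q,q)$ has unit Jacobian. The separation commutes with $Q$, and their joint probability density is
\begin{equation}\label{rho}
\rho(\xi,Q)=\frac{1}{(2\pi)^4}\left|\int\Psi(Q,q)\,e^{-iq\cdot\xi}\,d^4q\right|^2 .
\end{equation}
By Plancherel's theorem the density of $\xi$ alone is $\rho(\xi)=\int\rho(\xi,Q)\,d^4Q$. The distance $r$ between the events in the rest frame of the pair is the Poincar\'e invariant given by
$$
r^2=\frac{(\xi\cdot Q)^2}{Q^2}-\xi^2 .
$$

Neither $s$ nor the relative momentum is bounded, so one might expect a violent enough collision to make $r$ as small as desired. It cannot.

\medskip
\noindent\emph{In every state and for every $R>0$,}
\begin{equation}\label{main1}
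{\rm Prob}(r<R)\le\frac{|S|}{\pi^2}R^2,\qquad \langle r^{-2}\rangle\le\frac{|S|}{2}.
\end{equation}
\emph{For $S=(0,M^2)$ one also has}
\begin{equation}\label{main2}
\langle r^2\rangle>\ell^2,\qquad \ell=\frac{\pi}{M}.
\end{equation}
\emph{None of the three constants can be improved. If $|S|=\infty$, the inequalities \eqref{main1} fail with any finite constants.}
\medskip

We first reduce the problem to three dimensions. For each $Q$, boost to its rest frame, where
$$
P_1=({\cal E}_1,{\bf k}),\qquad P_2=({\cal E}_2,-{\bf k}),\qquad {\cal E}_{1,2}=\tfrac12\sqrt s\pm q^0,\qquad r=|\boldsymbol\xi| .
$$
Integrate \eqref{rho} over $\xi^0$ with Plancherel's theorem. The distribution of $\boldsymbol\xi$ becomes an average, over $(Q,q^0)$, of densities $|\phi(\boldsymbol\xi)|^2$. Here $\phi$ is the three-dimensional Fourier transform of the normalized slice $\hat\phi({\bf k})\propto\Psi(Q,q^0,{\bf k})$. A slice vanishes unless $k=|{\bf k}|$ belongs to
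\begin{equation}\label{K}
K=\{k>0:\ {\cal E}_1^2-k^2\in S,\ {\cal E}_2^2-k^2\in S\},\qquad \int_K k\,dk\le\frac{|S|}{2}.
\end{equation}
It is therefore enough to prove the inequalities for slices. Conversely, any measurable family of such slices, weighted by a probability density in $(Q,q^0)$, defines a state.

Consider \eqref{main2}. The slice is supported in the shell $a<k<b$, with $b={\cal E}_1$ and $a^2=\max({\cal E}_1^2-M^2,0)$. The width $b-a$ is less than $M$ except on the null set ${\cal E}_1=M$. If $\int r^2|\phi|^2=\int|\nabla\hat\phi|^2$ is finite, then $\hat\phi$ obeys Dirichlet conditions on the boundary of the shell, which is a ball when $a=0$. Drop the angular derivatives and put $u=k\hat\phi$. Along each ray,
$$
\int_a^b k^2|\partial_k\hat\phi|^2dk=\int_a^b|u'|^2dk\ge\frac{\pi^2}{(b-a)^2}\int_a^b k^2|\hat\phi|^2dk .
$$
Integrating over directions and averaging over slices proves \eqref{main2}.

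To see that $\ell$ is optimal, note that the Dirichlet ground state $\sin(\pi k/M)/k$ of the ball $k<M$ has eigenvalue $\ell^2$. Approximate it in the $H^1$ norm by a smooth $\hat\phi$ supported in $k\le M-\epsilon$. This $\hat\phi$ is an allowed slice whenever ${\cal E}_1$ and ${\cal E}_2$ lie in $(M-\epsilon,M)$, which is a nonempty open set of values of $(Q,q^0)$. The resulting states have $\langle r^2\rangle$ arbitrarily close to $\ell^2$.

For \eqref{main1} we use the partial wave method familiar from sharp smoothing estimates \cite{simon,walther,BS}. Expand $\hat\phi$ in spherical harmonics. A component $g(k)$ with angular momentum $n$ contributes to $\phi$, up to a phase, the radial function $h(r)=\sqrt{2/\pi}\int_K j_n(kr)g(k)k^2dk$, where $j_n$ is a spherical Bessel function. The Cauchy-Schwarz inequality gives
$$
|h(r)|^2\le\frac2\pi\int_K j_n(kr)^2k^2dk\int_K|g|^2k^2dk .
$$
Multiply by $r^2W(r)$ with $W\ge0$, integrate, sum over the components and use \eqref{K}. The result is
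\begin{equation}\label{W}
\langle W(r)\rangle\le\frac{|S|}{\pi}\,\sup_{n,k}\ k\int_0^\infty W(r)\,j_n(kr)^2\,r^2dr .
\end{equation}
For $W=r^{-2}$ the standard integral $\int_0^\infty j_n^2\,dt=\pi/(4n+2)$ shows that the supremum is $\pi/2$. This is the computation behind Simon's constant \cite{simon}, and it gives the second inequality in \eqref{main1}. The first follows by taking $W$ to be the indicator of $r<R$, once we know that
\begin{equation}\label{bessel}
\int_0^z t^2j_n(t)^2dt\le\frac{z^2}{\pi}\qquad\text{for all } z>0,\ n\ge0 .
\end{equation}

There are three cases.
\begin{itemize}
\item For $n=0$ let $D(z)=z^2/\pi-\int_0^z\sin^2t\,dt$, so that $D(0)=D(\pi/2)=0$. The derivative $D'=2z/\pi-\sin^2z$ vanishes at $0$, $\pi/4$ and $\pi/2$. Since $\sin^2z$ is convex on $[0,\pi/4]$ and concave on $[\pi/4,\pi/2]$, we have $D'\ge0$ on the first interval and $D'\le0$ on the second. Also $D'\ge0$ beyond $\pi/2$. Hence $D\ge0$.
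\item For $n=1$ and $z\le2$, the bound $|j_1(t)|\le t/3$ makes the integral at most $z^5/45\le8z^2/45<z^2/\pi$. For $t\ge2$ the integrand satisfies $(t^{-1}\sin t-\cos t)^2\le1+t^{-2}\le5/4<2t/\pi$, so the inequality persists for $z>2$.
\item For $n\ge2$ the integral is at most $z^2\int_0^\infty j_n^2\,dt\le\pi z^2/10$, and $\pi^2<10$.
\end{itemize}
This proves \eqref{main1}.

Both constants in \eqref{main1} are approached by high energy $s$-waves. Choose a bounded set $S'\subset S$ of measure $\sigma>0$. Use slices with $|{\cal E}_i^2-\kappa^2|<\epsilon$, and let $\hat\phi$ be constant on the set $K'$ defined by \eqref{K} with $S'$ in place of $S$. Let $\kappa\to\infty$ and $\epsilon\to0$. Uniformly in these slices, $k/\kappa\to1$ on $K'$, and $2\int_{K'}k\,dk\to\sigma$ because translation is continuous in $L^1$. The support of $\hat\phi$ thus has volume $2\pi\kappa\sigma(1+o(1))$, and uniformly for bounded $t=\kappa r$,
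$$
|\phi|^2=\frac{\kappa\sigma}{4\pi^2}\left[j_0(t)^2+o(1)\right].
$$
With $R=\pi/(2\kappa)$ this gives ${\rm Prob}(r<R)/R^2\to\sigma/\pi^2$. It also gives $\liminf\langle r^{-2}\rangle\ge(\sigma/\pi)\int_0^\infty j_0^2\,dt=\sigma/2$. Letting $\sigma$ increase to $|S|$ completes the proof.

For the capped mass, the first inequality reads ${\rm Prob}(r<R)\le(R/\ell)^2$. The same length $\ell$ thus fixes both the smallest root mean square distance and the largest chance of a close approach.\\

\noindent{\large\bf Minimal volume, three space dimensions}\\

Boosts change the shape of a spacetime region but not its four-volume. A smallest cell can therefore be invariant, provided that it constrains regions of all shapes. Let $w(\mu_1,\mu_2)$ be the joint probability density of the squared masses $\mu_i=P_i^2={\cal M}_i^2$, and put $I=\iint\sqrt w\,d\mu_1d\mu_2$.

\medskip
\noindent\emph{If $I$ is finite, the density of the separation is continuous and obeys}
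\begin{equation}\label{main3}
\rho(\xi)<\frac{1}{32\pi^3}\left(\iint\sqrt{w}\;d\mu_1d\mu_2\right)^2\qquad\text{for all }\xi .
\end{equation}
\emph{For every prescribed $w$, the right side, finite or not, is the supremum of ${\rm ess\,sup}\,\rho$ over the states with that mass distribution.}
\medskip

The proof rests on two-body phase space. In the rest frame of $Q$ we have $\mu_i={\cal E}_i^2-k^2$. The map $(q^0,k)\mapsto(\mu_1,\mu_2)$ is one-to-one, has Jacobian $4k\sqrt s$, and has range ${\cal M}_1+{\cal M}_2<\sqrt s$. Hence for any $G\ge0$,
$$
\int G(\mu_1,\mu_2)\,d^4q=\iint G\,\Phi\,d\mu_1d\mu_2 ,
$$
where the left side runs over future timelike $P_1,P_2$. The weight $\Phi$ vanishes outside the stated range, and inside it
\begin{equation}\label{Phi}
\Phi=\frac{\pi k}{\sqrt s}=\frac\pi2\sqrt{\left(1-\frac{({\cal M}_1+{\cal M}_2)^2}{s}\right)\left(1-\frac{({\cal M}_1-{\cal M}_2)^2}{s}\right)} .
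\end{equation}
Thus $\Phi<\pi/2$, and $\Phi$ increases to $\pi/2$ as $s\to\infty$.

Since $\Psi$ vanishes almost everywhere on the set where $w=0$, the Cauchy-Schwarz inequality applied to \eqref{rho} gives
$$
\rho(\xi,Q)\le\frac1{(2\pi)^4}\left(\iint\sqrt w\,\Phi\,d\mu_1d\mu_2\right)\int\frac{|\Psi|^2}{\sqrt w}\,d^4q .
$$
The factor in parentheses is less than $\pi I/2$ for every $Q$. The integral of the last factor over $Q$ is $\iint w/\sqrt w=I$. This proves \eqref{main3}, and dominated convergence gives the continuity.

The pairing of Cauchy-Schwarz with a bounded phase space integral is the method of Foschi \cite{foschi} for the light cone and of Quilodr\'an \cite{quilodran} for a single mass shell. For a product of two equal states $\rho(0)=\int|\psi|^4$, and \eqref{main3} is then a mass-smeared form of their $L^4$ inequalities. Here the bound holds for all entangled states as well.

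To prove optimality, fix $w$ and $A>0$. Split the mass quadrant into $D_0=\{{\cal M}_1+{\cal M}_2<A\}$ and $D_j=\{A+j-1\le{\cal M}_1+{\cal M}_2<A+j\}$ for $j\ge1$. Choose normalized functions $\chi_j(Q)$ with disjoint supports, the $j$th lying where $\sqrt s>A+j$, and set
$$
\Psi=\sum_{j\ge0}\chi_j(Q)\,1_{D_j}(\mu_1,\mu_2)\sqrt{w/\Phi}.
$$
This state is normalized and its mass distribution is exactly $w$. The terms contribute additively to $\rho(\xi)$ because their total momenta differ. The term $j=0$ contributes a continuous function whose value at $\xi=0$ is
$$
\frac1{(2\pi)^4}\int|\chi_0(Q)|^2\left(\iint_{D_0}\sqrt{w\Phi}\;d\mu_1d\mu_2\right)^2d^4Q .
$$
Move the support of $\chi_0$ to large $s$ and then let $A\to\infty$. By \eqref{Phi} and monotone convergence the value tends to $I^2/(32\pi^3)$, as claimed.

Now suppose the momenta lie in $\Omega_S$. Cauchy-Schwarz gives $I\le|S|$, with equality for uniform $w$. If $|S|=\infty$, uniform distributions on subsets make $I$ arbitrarily large. We conclude that \emph{an invariant positive-energy cutoff bounds the density of separations if and only if $|S|$ is finite}. In that case every measurable region $B$ of positive four-volume obeys
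\begin{equation}\label{V0}
{\rm Prob}(\xi\in B)<\frac{{\rm vol}(B)}{V_0},\qquad V_0=\frac{32\pi^3}{|S|^2},
\end{equation}
and no larger $V_0$ will do. For the model \eqref{P}, $V_0=32\pi^3/M^4=32\ell^4/\pi$. The region may be as thin, as long, or as close to the light cone as one likes.

This also restores a finite density of degrees of freedom. At fixed $Q$ the allowed relative momenta fill a volume $N(Q)=\iint_{S\times S}\Phi\,d\mu_1d\mu_2$, which is less than $\pi|S|^2/2$ and tends to this value as $s\to\infty$. The projection onto $B$, compressed to scalar functions with this band, has trace ${\rm vol}(B)N(Q)/(2\pi)^4$. The number of orthonormal relative wave functions that each lie in $B$ with probability at least $\theta>0$ is therefore less than ${\rm vol}(B)/(\theta V_0)$, at every energy. In the language of sampling theory, $1/V_0$ is the supremum of the Landau densities \cite{landau} of the relative motion.

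There is no conflict with \cite{KCM,pye1,pye2}, which concern a single spacetime argument. Positive energy is also essential. For the two-sided band $|P^2|<M^2$, which is open, symmetric and of infinite volume, Fatou's lemma gives $N(Q)\to\infty$ as $Q\to0$.

The number of dimensions matters too. In $d$ space dimensions, Cauchy-Schwarz gives $\rho\le(2\pi)^{-d-1}\,{\rm ess\,sup}\,N$. This is optimal, since the state equal to $\chi(Q)/\sqrt{N(Q)}$ on the allowed region has $\rho(0)=(2\pi)^{-d-1}\int|\chi|^2N$. The Jacobian used above now gives
$$
\Phi_d=\frac{\omega_d\,k^{d-2}}{4\sqrt s},
$$
where $\omega_d$ is the area of the unit sphere in $\mathbb R^d$ and $\omega_1=2$. For $d\ge4$ this grows like $s^{(d-3)/2}$, so $N$ is unbounded for every $S$ of positive measure. For $d=2$ we have $\Phi_2\le\pi/[2({\cal M}_1+{\cal M}_2)]$, which is integrable over $(0,M^2)^2$.

For $d=1$, the setting of \cite{BCS}, put $M=1$, $a=\sqrt s$ and $u,v=P_1^0\pm P_1^1$. Then $2N$ is the area of the square $(0,a)^2$ with the sets $uv\ge1$ and $(a-u)(a-v)\ge1$ removed. This area is $a^2$ for $a\le1$. For $1\le a\le2$ the two sets do not overlap, and the area is $2+4\ln a-a^2$. For $a\ge2$ it decreases, because all masses are then allowed and $\Phi_1$ decreases with $s$. The maximum is $N=\ln2$ at $a^2=2$, so the minimal spacetime area is $4\pi^2/(M^2\ln2)$.

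Thus \emph{a mass cap produces a minimal volume exactly when $d\le3$}.\\

\noindent{\large\bf Photon dispersion and what can be tested}\\

At fixed mass, \eqref{P} multiplies energy and momentum by the same constant. Hence $\partial{\cal E}/\partial{\bf P}={\bf P}/{\cal E}={\bf p}/E$, and every velocity has its usual value. On the light cone $P=p$. The searches for energy-dependent photon arrival times \cite{AC,abdo} therefore place no bound on $M$, just as in \cite{BCS}.

One feature of \cite{BCS} is lost. Our momenta add and transform linearly, so reaction thresholds written in terms of the measured masses ${\cal M}$ are those of special relativity. The model does not move the Greisen-Zatsepin-Kuzmin threshold.

What it restricts is the statistics of separations. Finding pairs of events within a distance $R$ with probability $\theta$ requires $M\ge\pi\sqrt\theta/R$. Finding their separation in a region of four-volume $V$ with that probability requires $M^4>32\pi^3\theta/V$.

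The relation \eqref{main3} does not contain $M$, so it also applies to ordinary relativistic quantum theory. Suppose the two masses are independent, with densities $w_i$, means $\bar\mu_i$ and standard deviations $\Delta\mu_i$. Cauchy-Schwarz with the weight $1+(\mu-\bar\mu_i)^2/(\Delta\mu_i)^2$ gives Carlson's inequality \cite{carlson}, $(\int\sqrt{w_i})^2\le2\pi\Delta\mu_i$. With $V_{\rm eff}=1/\sup\rho$, and restoring $\hbar$, we obtain the invariant uncertainty relation
\begin{equation}\label{UR}
V_{\rm eff}\;\Delta({\cal M}_1^2)\,\Delta({\cal M}_2^2)>8\pi\hbar^4 .
\end{equation}
Its constant is again optimal. Carlson's inequality is an equality for $w_i\propto[1+(\mu-\bar\mu)^2/\Delta^2]^{-2}$ on the whole line. The restriction to $\mu>0$ approaches equality as $\bar\mu/\Delta\to\infty$, and \eqref{main3} is optimal for each $w$. Selecting two decays within narrow mass windows therefore limits how well their separation can be determined, however large their energies.

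These results are kinematical. They concern events, which have continuous mass distributions \cite{toller1}, and they do not restrict the position at a given time of a stable particle on a sharp mass shell. The cap applies to each event and not to the total mass of the pair. We have not constructed interactions that preserve it, and its identification with the Planck mass rests on the heuristic argument given at the start. Within this setting, the program of \cite{BCS} can be carried out in $3+1$ dimensions with exact canonical commutators, the exact relativistic dispersion relation and exact Poincar\'e symmetry. The separation of two events then has the invariant minimal length $\pi\hbar/M$ and the minimal four-volume $32\pi^3\hbar^4/M^4$.

\begin{thebibliography}{99}

\bibitem{garay} L. J. Garay, Int. J. Mod. Phys. A {\bf 10}, 145 (1995).

\bibitem{KMM} A. Kempf, G. Mangano and R. B. Mann, Phys. Rev. D {\bf 52}, 1108 (1995).

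\bibitem{BCS} M. Bishop, J. Contreras and D. Singleton, Int. J. Mod. Phys. D {\bf 31}, 2241001 (2022), arXiv:2205.06624.

\bibitem{BPW} P. Bosso, L. Petruzziello and F. Wagner, ``The minimal length: a cut-off in disguise?'', arXiv:2302.04564.

\bibitem{B3D} M. Bishop, J. Contreras, P. Martin, P. Nicolini and D. Singleton, Phys. Lett. B {\bf 847}, 138263 (2023), arXiv:2307.05367.

\bibitem{BHMS} M. Bishop, D. Hooker, P. Martin and D. Singleton, ``GUP, Lorentz invariance (non)-violation, and non-commutative geometry'', arXiv:2506.11219.

\bibitem{QT} C. Quesne and V. M. Tkachuk, ``Lorentz-covariant deformed algebra with minimal length'', arXiv:quant-ph/0612093.

\bibitem{kempf} A. Kempf, ``A covariant information-density cutoff in curved space-time'', arXiv:gr-qc/0310035.

\bibitem{KCM} A. Kempf, A. Chatwin-Davies and R. T. W. Martin, ``A fully covariant information-theoretic ultraviolet cutoff for scalar fields in expanding FRW spacetimes'', arXiv:1210.0750.

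\bibitem{pye1} J. Pye, ``Covariant bandlimitation from generalized uncertainty principles'', arXiv:1903.12160.

\bibitem{pye2} J. Pye, ``Lorentz-covariant sampling theory for fields'', arXiv:2202.03589.

\bibitem{toller1} M. Toller, ``Localization of events in space-time'', arXiv:quant-ph/9805030.

\bibitem{toller2} M. Toller, ``Variance of the quantum coordinates of an event'', arXiv:quant-ph/9807059.

\bibitem{holevo} A. S. Holevo, {\it Probabilistic and Statistical Aspects of Quantum Theory} (North-Holland, Amsterdam, 1982).

\bibitem{cattaneo} U. Cattaneo, Comment. Math. Helv. {\bf 54}, 629 (1979).

\bibitem{simon} B. Simon, J. Funct. Anal. {\bf 107}, 66 (1992).

\bibitem{walther} B. G. Walther, Acta Appl. Math. {\bf 71}, 31 (2002).

\bibitem{BS} N. Bez and M. Sugimoto, ``Optimal constants and extremisers for some smoothing estimates'', arXiv:1206.5110.

\bibitem{foschi} D. Foschi, J. Eur. Math. Soc. {\bf 9}, 739 (2007).

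\bibitem{quilodran} R. Quilodr\'an, J. Anal. Math. {\bf 125}, 37 (2015), arXiv:1108.6324.

\bibitem{landau} H. J. Landau, Acta Math. {\bf 117}, 37 (1967).

\bibitem{AC} G. Amelino-Camelia, J. Ellis, N. E. Mavromatos, D. V. Nanopoulos and S. Sarkar, Nature {\bf 393}, 763 (1998).

\bibitem{abdo} A. A. Abdo {\it et al.}, Nature {\bf 462}, 331 (2009).

\bibitem{carlson} F. Carlson, ``Une in\'egalit\'e'', Ark. Mat. Astr. Fys. {\bf 25B}, no. 1 (1934).

\end{thebibliography}

\end{document}
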